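\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\Qc{{\mathbf Q}_{cyc}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\VV{{\mathbb V}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{n}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

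\begin{document}
\title{Eisenstein series on $\Spin_8$ and arithmeticity of modular forms on $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack proved that, in even weight $\ell\geq 6$, the cuspidal quaternionic modular forms on split $G_2$ have a basis whose Fourier coefficients lie in the cyclotomic extension of $\Q$. We give a short proof, which works for every $\ell\geq 6$, even or odd. It uses no theta correspondence, no Siegel--Weil formula and no $L$-function on $G_2$. The cusp forms are obtained by restricting absolutely convergent Eisenstein series from quasi-split $\Spin_8$. Only the open Bruhat cell contributes to the Fourier coefficients that we need, and no archimedean integral has to be evaluated.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fourier coefficients put an algebraic structure on spaces of holomorphic modular forms, a fact usually explained by the geometry of Shimura varieties. The split exceptional group $G=G_2$ has no Shimura variety. It does have the quaternionic modular forms of Gan--Gross--Savin \cite{GGS}, which are built on the discrete series of Gross--Wallach \cite{GW}, and whose Fourier expansion was determined by Wallach \cite{Wal} and Pollack \cite{PolFE}. Pollack \cite{PolETF} discovered that this expansion also defines an algebraic structure. Our aim is to give a short proof of his theorem.

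To state it, let $P=MN$ be the Heisenberg parabolic of $G$, and let $Z$ be the center of $N$. If $\varphi$ is a quaternionic modular form of weight $\ell$, its constant terms along $Z$ and $N$ are related by
\begin{equation}\label{eqn:FE}
\varphi_Z(g_fg_\infty)=\varphi_N(g_fg_\infty)+\sum_{w}a_w(g_f)\cW_w(g_\infty).
\end{equation}
The index $w$ runs over certain nontrivial characters of $N(\Q)\backslash N(\A)$, and the $\cW_w$ are explicit functions, recalled in section \ref{sec:QMF}. For a subring $R$ of $\C$, let $S_\ell(G;R)$ consist of the cusp forms of weight $\ell$, of any level, with $a_w(g_f)\in R$ for all $w$ and all $g_f\in G(\A_f)$. Put $\Qc=\Q(\mu_\infty)$.

\begin{theorem}\label{thm:main}
For every integer $\ell\geq 6$ one has $S_\ell(G;\C)=S_\ell(G;\Qc)\otimes_{\Qc}\C$.
\end{theorem}

For even $\ell$ this is the main theorem of \cite{PolETF}. We know of no earlier proof for odd $\ell$.

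The proof in \cite{PolETF} shows that every cusp form is a theta lift from anisotropic $F_4$. Computing the Fourier coefficients of the lifts takes the minimal modular form on $E_8$ \cite{PolE8}, an archimedean theta correspondence \cite{HPS}, and a long calculation with derivatives of Whittaker functions. Showing that the lifts span takes a Siegel--Weil theorem \cite{PolSW}, an integral representation of the standard $L$-function \cite{GS,Seg}, and the unitary dual of $p$-adic $G_2$ \cite{Mui}. We use none of these. The later method of \cite{PolAC} treats the groups $F_4$ and $E_n$ and, as explained there, does not apply to $G_2$.

Apart from general facts about algebraic groups and automorphic forms, we need only the $K$-types of the quaternionic discrete series, the theorem of \cite{PolFE} that gives meaning to \eqref{eqn:FE}, and the critical values of Dirichlet $L$-functions. We do not recover the explicit formulas or the integrality results of \cite{PolETF}.

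\subsection{One cusp at a time}
For a finite set $T$ of primes, write $\A^T$ and $\A_f^T$ for the adeles and finite adeles without their components in $T$. Let $\cM_\ell(U)\supseteq S_\ell(U)$ be the modular forms and cusp forms of weight $\ell$ that are right invariant under an open compact subgroup $U\subseteq G(\A_f)$. Say that $\varphi$ is \emph{cyclotomic away from $p$} if $\varphi_N$ vanishes on $G(\A^p)$ and $a_w(g)\in\Qc$ for all $w$ and all $g\in G(\A_f^p)$. Let $R_p(U)$ be the complex span of the forms in $\cM_\ell(U)$ with this property.

Let $\cP_p$ and $\overline{\cP}_p$ be the subgroups of $G(\Z_p)$ that reduce modulo $p$ into $P$ and into its opposite. They are the analogues of $\Gamma_0(p)$ and $\Gamma^0(p)$, and restricting $\varphi_Z$ to $G(\A^p)$ is the analogue of expanding at the cusp $\infty$ only. Theorem \ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:span}
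Let $\ell\geq 6$, and let $U=U^p\cP_p$ with $U^p\subseteq G(\A_f^p)$ open and compact. Then $S_\ell(U)\subseteq R_p(U)$.
\end{theorem}

\begin{theorem}\label{thm:principle}
Let $T$ be a nonempty finite set of primes. Let $\varphi$ be a smooth function on $G(\Q)\backslash G(\A)$ which, for each $p\in T$, is right invariant under $\cP_p$ or under $\overline{\cP}_p$. If $\varphi_Z$ vanishes on $G(\A^T)$, then $\varphi=0$.
\end{theorem}

Given a cusp form unramified at $p$, Theorem \ref{thm:span} produces a candidate for its conjugate under an element of $\Aut(\C/\Qc)$, at the price of adding $p$ to the level. Theorem \ref{thm:principle} shows that two different primes give the same candidate. So the level did not go up, and the candidate has the correct expansion at every cusp.

To prove Theorem \ref{thm:span}, we restrict to $G$ Eisenstein series on $\Spin_8$ whose data at $p$ are supported in the open Bruhat cell. Up to one common constant, their Fourier coefficients away from $p$ are cyclotomic multiples of Dirichlet $L$-values, and we never need to know the constant. The restrictions lie in a finite-dimensional space, so their span contains their limits. Among these limits we find enough cuspidal Poincar\'e series.

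\subsection{Earlier work}
Several of the ideas are borrowed. Garrett \cite{Gar} proved arithmeticity of holomorphic cusp forms by pulling back Eisenstein series. Using the open cell to remove degenerate Fourier coefficients is a device of Shimura \cite{Shi}. The open orbit of $G$ on the Heisenberg flag variety of $\Spin_8$ (Lemma \ref{lem:X}) underlies the work of Jiang \cite{Jia}, Gurevich--Segal \cite{GS} and Segal \cite{Seg}. The quaternionic Eisenstein series are those of \cite{PolG2,PolE8}. The function $A$ of section \ref{sec:Eis}, and a more precise form of Lemma \ref{lem:line}, appear in \cite[section 7]{PolETF}, where the idea is credited to work of McGlade and Pollack.

Lemma \ref{lem:ram} is a stability argument in the manner of Karel \cite{Kar} and Casselman--Shalika \cite{CS}, and Lemma \ref{lem:unram} is modeled on Ikeda's computation of Fourier--Jacobi coefficients \cite{Ike}. Theorem \ref{thm:principle} refines the observation of \cite{GGS} that $\varphi_Z$ determines $\varphi$, and its last step is a standard argument with Iwahori-fixed vectors \cite{Bor}. All of these lemmas are proved below. Finally, Kim and Shan \cite{KS} have recently proved the rationality of the analogous Eisenstein series on $\mathrm{U}(2,n)$ by evaluating all the local integrals.

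\section{Groups and embeddings}\label{sec:groups}
This section fixes notation and collects the linear algebra that we need.

\subsection{The groups}
Let $E$ be a totally real \'etale cubic $\Q$-algebra, with norm $\nm$, trace $\tr$ and discriminant $D_E>0$. For $y=(y_1,y_2,y_3)\in E\otimes\overline{\Q}$ put $y^\#=(y_2y_3,y_3y_1,y_1y_2)$ and $y\times y'=(y+y')^\#-y^\#-(y')^\#$. The letter $J$ stands for $E$ or for its subalgebra $\Q$, and $J^0$ for the elements of trace zero. We use the Lie algebra
\[\g(J)=\mathfrak{sl}_3\oplus J^0\oplus(V_3\otimes J)\oplus(V_3^\vee\otimes J)\]
of \cite[section 4]{PolFE}. Write $E_{ij}$ for the matrix units, and $v_i,\delta_i$ for the standard bases of $V_3,V_3^\vee$. One has $[v_1\otimes y,v_2\otimes y']=\delta_3\otimes(y\times y')$.

Let $G_J$ be the simply connected group with this Lie algebra. Then $G_E$ is the quasi-split $\Spin_8$ attached to $E$, and it contains $G_\Q=G$, to which we give its Chevalley model over $\Z$. We omit the subscript $J$ when $J=\Q$, and write $gX$ for the adjoint action. Set
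\[x_{ij}(t)=\exp(tE_{ij}),\qquad u_i(y)=\exp(v_i\otimes y),\qquad \lambda(t)=\diag(t,1,t^{-1})\in\SL_3.\]

The cocharacter $\lambda$ grades $\g(J)$ in degrees $-2,\dots,2$. The pieces of degree $2$ and $-2$ are spanned by $E_{13}$ and $E_{31}$, and the piece of degree $1$ is
\[W_J=\Q E_{12}\oplus(v_1\otimes J)\oplus(\delta_3\otimes J)\oplus\Q E_{23}.\]
The associated parabolic $P_J=M_JN_J$ is the stabilizer of the line through $E_{13}$, on which it acts by a character $\nu$. The center of $N_J$ is $Z=x_{13}(\mathbf{G}_a)$, and $N_J/Z\simeq W_J$. The modulus characters of $P$ and $P_E$ are $|\nu|^3$ and $|\nu|^5$.

One has $M\simeq\GL_2$, with $\nu=\det$ and with center the image of $\lambda$. The derived group of $M_E$ is $\mathrm{Res}_{E/\Q}\SL_2$. Over $\overline{\Q}$ or $\R$ this is $\SL_2^3$, the space $W_E$ is the tensor product of the three standard representations, and $W$ consists of the symmetric tensors. The vectors
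\[r(y)=u_2(y)E_{12}=E_{12}-v_1\otimes y+\delta_3\otimes y^\#-\nm(y)E_{23}\]
are the pure tensors $(1,y_1)\otimes(1,y_2)\otimes(1,y_3)$, and $[r(y),r(y')]=\pm\nm(y-y')E_{13}$ with a fixed sign.

\subsection{Characters of the Heisenberg group}
Let $\psi=\prod\psi_v$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e(x):=e^{2\pi ix}$. The kernel of $\psi_p$ is $\Z_p$. We regard a linear form $w$ on $W_J$ as a homomorphism $N_J\to\mathbf{G}_a$, and put $\psi_w=\psi\circ w$. The form $w$ is determined by the polynomial $\rho_w(y)=w(r(y))$. When $J=E$, write
\[\rho_w(y)=a\nm(y)+\tr(by^\#)+\tr(cy)+d\]
and let
\[q(w)=(ad-\tr(bc))^2+4a\nm(c)+4d\nm(b)-4\tr(b^\#c^\#)\]
be Cayley's hyperdeterminant. It satisfies $q(w\circ m)=\nu(m)^2q(w)$ for $m\in M_E$. Recall the classical fact that, over an algebraically closed field, a tensor with $q(w)\neq0$ has the form $l_1\otimes l_2\otimes l_3+l_1'\otimes l_2'\otimes l_3'$ with each pair $l_j,l_j'$ independent, and that the two summands are unique.

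Let $\cH=\cH_\Q$ be the upper half-plane and $\cH_E=\cH^3$. For real $w$, write $w\geq0$ if $\rho_w$ has no zero on $\cH_J$; this excludes $w=0$. Write $w>0$ if moreover $w$ is nondegenerate. For $J=E$ nondegenerate means $q(w)\neq0$, and for $J=\Q$ it means that $\rho_w$ has three distinct roots in $\mathbf{P}^1$.

\begin{lemma}\label{lem:orbits}
The following hold for linear forms $w$ on $W_E$.
\begin{enumerate}
\item Over $\overline{\Q}$, the group $\SL_2^3$ is transitive on each nonzero level set of $q$, with connected stabilizers.
\item The real $w>0$ form a single orbit of $M_E(\R)^0$, on which $q<0$.
\item The real $w\geq0$ with a given restriction to $W$ form a bounded set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We can move $w$ so that $\rho_w=ay_1y_2y_3+d$, and then $q(w)=(ad)^2$. By the uniqueness of the summands, an element that carries one such form to another is either diagonal or antidiagonal in all three factors. It acts by $(a,d)\mapsto(ta,d/t)$ in the first case and by $(a,d)\mapsto(td,-a/t)$ in the second. This gives transitivity, and shows that the stabilizer is the torus $t_1t_2t_3=1$.

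(2) Let $q(w)\neq0$. If the two summands are real, we can move $w$ by $\SL_2(\R)^3$ so that $\rho_w=ay_1y_2y_3+d$, which has zeros on $\cH^3$. Otherwise the summands are complex conjugate, and we can arrange that
\[\rho_w=a\prod_j(y_j+\epsilon_ji)+\overline{a}\prod_j(y_j-\epsilon_ji),\qquad\epsilon_j=\pm1.\]
The numbers $\zeta_j=(y_j-i)/(y_j+i)$ range over the unit disc, and the equation $\prod_j\zeta_j^{\epsilon_j}=-a/\overline{a}$ is solvable exactly when the $\epsilon_j$ are not all equal. When they are equal, a rotation and a scaling give $\rho_w=\tr(y^\#)-1$, for which $q(w)=-4$.

(3) An affine function $l$ with no zero on $\cH$ satisfies $|l(y)|\leq(1+|y-i|)|l(i)|$. Applying this in each variable gives $|\rho_w(y)|\leq|\rho_w(i,i,i)|\prod_j(1+|y_j-i|)$ on $\cH^3$. The number $\rho_w(i,i,i)$ depends only on $w|_W$.
\end{proof}

\subsection{The minimal orbit}
Let $\cO\subseteq\g(E)$ be the $G_E$-orbit of $E_{13}$. It is a cone over $G_E/P_E$. Let $\kappa(X)$ be the coefficient of $E_{31}$ in $X$, so that $\kappa(hX)=\nu(h)^{-1}\kappa(X)$ for $h\in P_E$. By the Bruhat decomposition,
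\begin{equation}\label{eqn:cell}
\GL_1\times N_E\longrightarrow\{X\in\cO:\kappa(X)\neq0\},\qquad(t,n)\mapsto t\,nE_{31},
\end{equation}
is an isomorphism.

\begin{lemma}\label{lem:boundary}
Over a field of characteristic zero, let $X\in\cO$ have $\kappa(X)=0$, and let $q(w)\neq0$. Then $w$ is nonzero on the stabilizer of $X$ in $N_E$.
\end{lemma}
\begin{proof}
On Lie algebras this is a linear condition, so we may take the field to be algebraically closed. After conjugating by $P_E$ we may assume that $X$ is a root vector. Write the roots of $D_4$ as $(\pm1,\pm1,\pm1,\pm1)$ and the permutations of $(\pm2,0,0,0)$, where the first coordinate is the degree and $(1,1,1,1)$ is the root of $E_{23}$. Up to the Weyl group of $M_E$ and the order of the last three coordinates, the root of $X$ is $(2,0,0,0)$, $(\pm1,1,1,1)$ or $(0,2,0,0)$.

Root vectors commute when their roots have nonnegative inner product. So if $w$ vanishes on the stabilizer, then $\rho_w$ does not involve $y_1$ in the last case, and has degree at most one in the others. Either way $q(w)=0$.
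\end{proof}

\begin{lemma}\label{lem:X}
Let $w>0$ be a rational linear form on $W$. There are a totally real $E$ and an $X\in\cO(\Q)\cap W_E$ such that the elements $X_z=X+zE_{13}$ satisfy
\[n^{-1}X_z=X_{z+w(n)}\qquad(n\in N).\]
The stabilizer of $X_z$ in $G$ is the kernel $N_w$ of $w:N\to\mathbf{G}_a$.
\end{lemma}
\begin{proof}
After moving $w$ by $\SL_2(\Q)\subseteq M(\Q)$, we may assume that $\rho_w$ has degree three. Put $E=\Q[\theta]/(\rho_w(\theta))$. For $y\in\Q$, the norm $\nm(\theta-y)$ is a fixed multiple of $\rho_w(y)$. So a rational multiple $X$ of $r(\theta)$ has $[X,Y]=w(Y)E_{13}$ for all $Y\in W$. This proves the formula, and reduces the last claim to $z=0$.

If $g\in G$ fixes $X$, it fixes the image $Y$ of $X$ under the $G$-equivariant projection $\g(E)\to\g(\Q)$. This image is the symmetrization of $X$, a binary cubic with distinct factors. It is therefore $M(\overline{\Q})$-conjugate to the regular nilpotent $E_{12}+E_{23}$ of $\mathfrak{sl}_3$. Hence $\ad(Y)^4\neq0$, and by the grading its image is the line through $E_{13}$. So $g\in P$. The Levi component of $g$ fixes $X$, and thus fixes the three conjugates of $\theta$ in $\mathbf{P}^1$. It is then some $\lambda(t)$, and $\lambda(t)X=tX$ gives $t=1$. Now the formula shows that $g\in N_w$.
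\end{proof}

\section{Facts about quaternionic modular forms}\label{sec:QMF}
Here we recall the Fourier expansion and draw two simple consequences. From now on $\ell\geq6$.

\subsection{The Fourier expansion}
Let $K_J\subseteq G_J(\R)$ be the maximal compact subgroup of \cite{PolFE}. Then $K\subseteq K_E$, and the two groups share a normal subgroup $\SU(2)$, with standard representation $V_2$. In the complexified Cartan decomposition one has $\p_J\simeq V_2\otimes W_J$, where $\SU(2)$ acts on the first factor only. The group $K_J$ acts on $\VV_\ell=S^{2\ell}V_2$ through its adjoint action on $\mathfrak{su}_2$.

A smooth function $F:G_J(\R)\to\VV_\ell$ is \emph{quaternionic} if $F(gk)=k^{-1}F(g)$ for $k\in K_J$ and $D_\ell F=0$. Here $D_\ell F$ is the derivative of $F$ along $\p_J$, projected from $\VV_\ell\otimes\p_J^\vee$ to $S^{2\ell-1}V_2\otimes W_J$. A modular form of weight $\ell$ is a $\VV_\ell$-valued automorphic form that is quaternionic in the archimedean variable.

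\begin{theorem}[{\cite[Theorem 1.2.1 and Corollary 1.2.3]{PolFE}}]\label{thm:Whit}
Let $F$ be a quaternionic function of moderate growth on $G_J(\R)$ with $F(ng)=\psi_w(n)F(g)$ for $n\in N_J(\R)$.
\begin{enumerate}
\item If $w\neq0$, then $F=0$ unless $w\geq0$. For $w\geq0$, $F$ is a multiple of the function $\cW_w$ with the same equivariance that is given on $M_J(\R)^0$ by
\[\cW_w(m)=\nu(m)^{\ell+1}\sum_{|j|\leq\ell}\left(\frac{|\alpha|}{\alpha}\right)^{j}K_j(|\alpha|)\frac{\mathsf{x}^{\ell+j}\mathsf{y}^{\ell-j}}{(\ell+j)!(\ell-j)!},\qquad\alpha=2\pi w(m\,r(i)).\]
Here $\mathsf{x},\mathsf{y}$ is a fixed basis of $V_2$ and $K_j$ is the Bessel function.
\item If $w=0$, there are functions $F_1,F_2$ with $F(\lambda(t)g)=t^{2\ell+2}F_1(g)+t^{\ell+2}F_2(g)$ for $t>0$.
\end{enumerate}
Consequently a modular form on $G$ has the expansion \eqref{eqn:FE}, the sum being over rational $w\geq0$. For a cusp form, only the $w>0$ occur.
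\end{theorem}

The formula shows that
\begin{equation}\label{eqn:Wm}
\cW_w(mg)=\nu(m)^{\ell+1}\cW_{w\circ m}(g)\qquad(m\in M_J(\R)^0).
\end{equation}
It also shows that $\cW_w$ on $G_E(\R)$ restricts to $\cW_{w|_W}$ on $G(\R)$.

\subsection{Finiteness and cuspidality}
The first lemma is well known.

\begin{lemma}\label{lem:finite}
All quaternionic functions of weight $\ell$ on $G(\R)$ have the same infinitesimal character. In particular $\cM_\ell(U)$ is finite-dimensional.
\end{lemma}
\begin{proof}
The components of such a function generate a quotient of the $(\g,K)$-module $\Pi$ generated by $\VV_\ell$ with the relation that $\p\otimes\VV_\ell\to\Pi$ kills $S^{2\ell-1}V_2\otimes W$. The $n$th graded piece of $\Pi$ is a quotient of $S^n(V_2\otimes W)\otimes S^{2\ell}V_2$ that is symmetric in all the copies of $V_2$. It is thus a quotient of $S^{2\ell+n}V_2\otimes S^nW$. The quaternionic discrete series $\pi_\ell$ restricts to $K$ as $\bigoplus_{n\geq0}S^{2\ell+n}V_2\otimes S^nW$, by \cite{GW} or \cite[section 6]{GGS}. So $\pi_\ell$ is a quotient of $\Pi$, and comparing multiplicities gives $\Pi=\pi_\ell$. The last claim is now Harish-Chandra's finiteness theorem \cite[1.7]{BJ}.
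\end{proof}

\begin{lemma}\label{lem:cusp}
A form $\varphi\in\cM_\ell(U)$ is cuspidal if either of the following holds:
\begin{enumerate}
\item $\varphi_N=0$, and $a_w=0$ for all degenerate $w$;
\item $\varphi$ is integrable on $G(\Q)\backslash G(\A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The other standard maximal parabolic $Q$ is defined by $\lambda'(t)=\diag(t,t,t^{-2})$. Its unipotent radical is $N_Q=u_2(\mathbf{G}_a)(N\cap N_Q)$. Suppose that $\varphi_N=0$. Then $\varphi_{N\cap N_Q}$ is the sum of those terms of \eqref{eqn:FE} for which $\rho_w$ is constant. This proves (1). These $w$ are fixed by $u_2(\R)$ and by $\lambda'(t)$. By \eqref{eqn:Wm}, the sum is left invariant under $u_2(\R)$, as well as under $u_2(\Q)$, so it equals $\varphi_{N_Q}$. For the same reason $\varphi_{N_Q}(\lambda'(t)g)=t^{3\ell+3}\varphi_{N_Q}(g)$ for $t>0$.

Now let $\varphi$ be integrable. The modulus characters of $P$ and $Q$ take the values $t^6$ at $\lambda(t)$ and $t^{10}$ at $\lambda'(t)$. Integrating over Siegel sets shows that
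\[\int_1^\infty\|\varphi_N(\lambda(t)g)\|\,t^{-6}\,\frac{dt}{t}\qquad\text{and}\qquad\int_1^\infty\|\varphi_{N_Q}(\lambda'(t)g)\|\,t^{-10}\,\frac{dt}{t}\]
are finite for almost all $g$. The first gives $\varphi_N=0$, by Theorem \ref{thm:Whit}(2). The second then gives $\varphi_{N_Q}=0$.
\end{proof}

\section{The Eisenstein series}\label{sec:Eis}
In this section we construct elements of $R_p(U)$. The result is Theorem \ref{thm:Eis}. We first deduce it from two propositions, and then prove those.

\subsection{Definition}
Let $\pr:\g(E)\otimes\R\to\mathfrak{su}_2\simeq\R^3$ be the $K_E$-equivariant projection, and fix a $K_E$-invariant norm on $\g(E)\otimes\R$. The set $\cO(\R)=\R^\times K_EE_{13}$ spans the Lie algebra, so $\|\pr(X)\|/\|X\|$ is a positive constant on it.

Identify $\VV_\ell$ with the trace-free symmetric $\ell$-tensors on $\C^3$. Because $\|u\|^{-1}$ is harmonic on $\R^3\setminus\{0\}$, the tensor $H(u)=\nabla^\ell\|u\|^{-1}$ lies in $\VV_\ell$, and $\nabla H(u)$ lies in $\VV_{\ell+1}$. Put
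\[A(X)=H(\pr(X)),\qquad X\in\cO(\R).\]
This function is $K_E$-equivariant and nowhere zero, and $A(tX)=t^{-\ell}|t|^{-1}A(X)$ for $t\in\R^\times$.

\begin{lemma}\label{lem:A}
For $X\in\cO(\R)$, the function $g\mapsto A(g^{-1}X)$ is quaternionic on $G_E(\R)$ and on $G(\R)$. It and each of its right derivatives are $O(\|g\|^{\ell+1}\|X\|^{-\ell-1})$, where $\|g\|$ is the operator norm.
\end{lemma}
\begin{proof}
Put $X'=g^{-1}X$. The derivative along $Y\in\p_J$ is $-\nabla H(\pr X')$ contracted with $\pr[Y,X']$, and only the component of $X'$ in $\p_E$ contributes to the latter. So the value of $D_\ell$ at $g$ lies in the image of an $\SU(2)$-equivariant map $S^{2\ell+2}V_2\otimes\p_E\to S^{2\ell-1}V_2\otimes W_J$. Such a map is zero, since $S^{2\ell+2}V_2\otimes V_2$ does not contain $S^{2\ell-1}V_2$. Finally, each right derivative is a smooth function of $X'$ that is positively homogeneous of degree $-\ell-1$, and $\|X'\|\geq\|X\|/\|g\|$.
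\end{proof}

For a Schwartz--Bruhat function $\Phi$ on $\g(E)\otimes\A_f$, define
\[\cE_\Phi(g)=\sum_{X\in\cO(\Q)}\Phi(g_f^{-1}X)A(g_\infty^{-1}X),\qquad g\in G_E(\A).\]
The sum of $\|X\|^{-s}$ over the points of $\cO$ in a lattice is dominated by an Eisenstein series induced from $|\nu|^s$ on $P_E$. It converges for $s>5$ by Godement's criterion \cite[II.1.5]{MW}. So $\cE_\Phi$ converges absolutely, with all its derivatives. If $\Phi$ is $U$-invariant, Lemmas \ref{lem:A} and \ref{lem:finite} show that the restriction of $\cE_\Phi$ to $G(\A)$ lies in $\cM_\ell(U)$.

Call $\Phi$ \emph{$p$-regular} if $\kappa$ is nonzero on the $p$-component of every element of its support.

\begin{theorem}\label{thm:Eis}
If $\Phi$ is $U$-invariant and $p$-regular, the restriction of $\cE_\Phi$ to $G(\A)$ lies in $R_p(U)$.
\end{theorem}

\subsection{Unfolding}
For a linear form $w$ on $W_E$, real in the first formula and rational in the second, set
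\[I_w(g)=\int_{N_E(\R)}A(g^{-1}nE_{31})\psi_w(n)\,dn,\qquad b_w(\Phi)=\sum_{t\in\Q^\times}t^{-\ell}|t|^{-1}\int_{N_E(\A_f)}\Phi(t\,nE_{31})\psi_w(n)\,dn.\]
We choose the measures so that $N_E(\Q)\backslash N_E(\A)$ and almost all $N_E(\Z_p)$ have volume one, and so that open compact subgroups of every $N_E(\Q_p)$ have rational volume. Both expressions converge absolutely, as one sees by integrating the majorant of $\cE_\Phi$ over $N_E(\Q)\backslash N_E(\A)$.

Let $\omega$ be a character of $\widehat{\Z}^\times$, which we also view as a Dirichlet character. Say that $\Phi$ has \emph{type $\omega$} if it takes values in $\Qc$ and $\Phi(uX)=\omega(u)\Phi(X)$ for $u\in\widehat{\Z}^\times$.

\begin{proposition}\label{prop:arch}
There is a constant $C_\infty$ such that $I_w=C_\infty|q(w)|^{\ell-3/2}\cW_w$ for $w>0$. For every other $w$, including $w=0$, one has $I_w=0$.
\end{proposition}

\begin{proposition}\label{prop:fin}
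There is a constant $C_{E,\omega}$ such that $b_w(\Phi)\in C_{E,\omega}\Qc$ for all rational $w>0$ and all $\Phi$ of type $\omega$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Eis}]
Write $\Phi$ as a combination of the characteristic functions of its level sets, and decompose these under $\widehat{\Z}^\times$. This preserves the hypotheses, so we may assume that $\Phi$ has type $\omega$. Let $g_f\in G(\A_f^p)$. The function $\Phi'(X)=\Phi(g_f^{-1}X)$ is again $p$-regular of type $\omega$. For $n\in N_E(\A)$, only those $X$ with $\kappa(X)\neq0$ contribute to $\cE_\Phi(ng_fg_\infty)$. By \eqref{eqn:cell}, the $\psi_w$-coefficient of this function of $n$ unfolds to $b_w(\Phi')I_w(g_\infty)$. Hence, for $g_\infty\in G(\R)$,
\[\cE_{\Phi,Z}(g_fg_\infty)=C_\infty\sum_{w>0}|q(w)|^{\ell-3/2}\,b_w(\Phi')\,\cW_{w|_W}(g_\infty),\]
where the term indexed by $w$ contributes to the character $w|_W$ of $N$. No $w|_W$ is zero, so the constant term along $N$ vanishes at $g_fg_\infty$.

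As $\Phi'$ is fixed by an open subgroup of $N_E(\A_f)$, the number $b_w(\Phi')$ vanishes for $w$ outside a lattice. By Lemma \ref{lem:orbits}(3), each Fourier coefficient on $G$ is therefore a finite sum. Square roots of rational numbers are cyclotomic, so all these coefficients lie in $C_\infty C_{E,\omega}\Qc$. The constant does not depend on $g_f$. Thus the restriction of $\cE_\Phi$ is a scalar multiple of a form that is cyclotomic away from $p$.
\end{proof}

\subsection{The archimedean integral}
\begin{proof}[Proof of Proposition \ref{prop:arch}]
By Lemma \ref{lem:A}, the function $I_w$ satisfies the hypotheses of Theorem \ref{thm:Whit}. So $I_w=C(w)\cW_w$ for $w\geq0$, and $I_w=0$ for all other $w\neq0$. For $m\in M_E(\R)^0$, the substitution $n\mapsto mnm^{-1}$ gives
\[I_w(mg)=\nu(m)^{5}\nu(m)^{-\ell-1}I_{w\circ m}(g).\]
Comparing with \eqref{eqn:Wm}, we get $C(w\circ m)=\nu(m)^{2\ell-3}C(w)$. The formula for $w>0$ follows from Lemma \ref{lem:orbits}(2).

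For fixed $g$, the integral $I_w(g)$ is continuous in $w$, and $\cW_w(g)$ is continuous on the set $w\geq0$. If $w\geq0$ and $q(w)=0$, approximating $w$ by nondegenerate forms now gives $I_w=0$. Letting $w$ tend to $0$ through nonzero degenerate forms gives $I_0=0$.
\end{proof}

\subsection{The finite integrals}
In this subsection $p$ is an arbitrary prime, and $\Phi$ has type $\omega$. If $\omega(-1)\neq(-1)^\ell$, the terms $t$ and $-t$ of $b_w(\Phi)$ cancel. So assume that $\omega(-1)=(-1)^\ell$. Define a character $\eta=\prod\eta_p$ of $\A_f^\times=\Q_{>0}\times\widehat{\Z}^\times$ by $\eta(tu)=t^{\ell+1}\omega(u)$. Then
\[b_w(\Phi)=2\int_{N_E(\A_f)}\int_{\A_f^\times}\Phi(a\,nE_{31})\eta(a)^{-1}\psi_w(n)\,d^\times a\,dn,\]
where each $\Z_p^\times$ has volume one. Write $\Phi$ as a finite sum of products $\prod\Phi_p$ of $\Qc$-valued functions. Each product contributes $2\prod_pb_{w,p}$, where
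\[b_{w,p}=\int_{N_E(\Q_p)}f_p(nE_{31})\psi_w(n)\,dn,\qquad f_p(X)=\int_{\Q_p^\times}\Phi_p(aX)\eta_p(a)^{-1}\,d^\times a.\]
Absolute convergence gives $\sum_p|b_{w,p}-1|<\infty$. The function $f_p$ is locally constant on $\cO(\Q_p)$, and $f_p(aX)=\eta_p(a)f_p(X)$. Each of its values is a finite sum plus a geometric series, and lies in $\Qc$.

\begin{lemma}\label{lem:ram}
If $q(w)\neq0$, then $b_{w,p}\in\Qc$.
\end{lemma}
\begin{proof}
We use the localization principle \cite[Theorems 6.9 and 6.15]{BZ}: for an algebraic action of a $p$-adic group, an equivariant $l$-sheaf has no nonzero invariant distribution if it has none on any orbit. Apply it to the locally constant $\eta_p$-homogeneous functions on $\{X\in\cO(\Q_p):\kappa(X)=0\}$, which are the sections of such a sheaf on a projective variety. By Lemma \ref{lem:boundary}, this space has no nonzero $(N_E(\Q_p),\psi_w)$-coinvariants. So there is an open compact subgroup $N_0\subseteq N_E(\Q_p)$ for which
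\[f'(X)=\vol(N_0)^{-1}\int_{N_0}f_p(nX)\psi_w(n)\,dn\]
vanishes wherever $\kappa(X)=0$. The support of $f'$ in $(G_E/P_E)(\Q_p)$ is then a compact subset of the open cell, so $n\mapsto f'(nE_{31})$ has compact support. Replacing $f_p$ by $f'$ does not change $b_{w,p}$, and turns it into a finite sum of elements of $\Qc$.
\end{proof}

Call $p$ \emph{good} if it is odd and unramified for $E$ and $\omega$, and if our groups, coordinates and measures come from a reductive model of $G_E$ over $\Z_p$. This excludes finitely many primes, depending only on $E$ and $\omega$. For good $p$ one has $\eta_p(p^{-1})=\omega(p)p^{-\ell-1}$.

\begin{lemma}\label{lem:unram}
Let $p$ be good, and let $\Phi_p$ be the characteristic function of the Lie algebra over $\Z_p$. There is a number $c_p$ such that, whenever $\rho_w(y)=\tr(y^\#)+d$ with $d\in\Z_p^\times$,
\[b_{w,p}=c_p\left(1+\left(\frac{dD_E}{p}\right)\omega(p)p^{1-\ell}\right).\]
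\end{lemma}
\begin{proof}
Let $\mathfrak{o}$ be the maximal order of $E_p=E\otimes\Q_p$. The form $w$ vanishes on $E_{23}$ and on $v_1\otimes E_p$, while $w(E_{12})=d$ and $w(\delta_3\otimes y)=\tr(y)$. Let $N'$ be the abelian group with Lie algebra $\delta_3\otimes E_p+\Q_pE_{23}+\Q_pE_{13}$. It is normalized by the $u_1(y)$, the $u_2(y)$, and the upper left $\SL_2\subseteq\SL_3$. All of these preserve the restriction of $\psi_w$ to $N'$, which does not depend on $d$. Put $\Lambda(X)=\int_{N'}f_p(nX)\psi_w(n)\,dn$, so that
\begin{equation}\label{eqn:bwp}
b_{w,p}=\int_{\Q_p}\int_{E_p}\Lambda(x_{12}(x)u_1(y)E_{31})\,\psi_p(xd)\,dy\,dx.
\end{equation}
The integral $\Lambda$ converges absolutely at all these points, by Fubini's theorem and because its majorant is locally constant in $(x,y)$. One has $\Lambda(nX)=\psi_w(n)^{-1}\Lambda(X)$ for $n\in N'$. Moreover $\Lambda$ is invariant under $u_1(\mathfrak{o})$, $u_2(\mathfrak{o})$ and $\SL_2(\Z_p)$. Set $c_p=\Lambda(E_{31})$.

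The elements $u_2(y')$ fix $E_{31}$. Commuting one past $u_1(y)$ gives
\[\Lambda(u_1(y)E_{31})=\psi_p(\tr(y\times y'))\,\Lambda(u_1(y)E_{31})\qquad(y'\in\mathfrak{o}).\]
The pairing $\tr(y\times y')$ has determinant $2D_E$, a unit. So $\Lambda(u_1(y)E_{31})=c_p1_{\mathfrak{o}}(y)$, and the region $|x|\leq1$ contributes $c_p$ to \eqref{eqn:bwp}.

For $|x|>1$ we have $x_{12}(x)\in\SL_2(\Z_p)\,h\,x_{21}(x^{-1})$, with $h=\diag(x^{-1},x,1)$. The element $x_{21}(x^{-1})$ fixes $E_{31}$ and conjugates $u_1(y)$ to
\[\exp(v_1\otimes y+v_2\otimes y/x)\equiv\exp(-\delta_3\otimes y^\#/x)\,u_1(y)\,u_2(y/x),\]
the congruence being modulo the root groups of $E_{13}$ and $E_{23}$. Also $hE_{31}=xE_{31}$ and $hu_1(y)h^{-1}=u_1(y/x)$. Therefore
\[\Lambda(x_{12}(x)u_1(y)E_{31})=c_p\,\eta_p(x)\,\psi_p(\tr(y^\#)/x)\,1_{\mathfrak{o}}(y/x).\]
Substitute $y\mapsto xy$, and put $\mu_k=p^k\vol\{y\in\mathfrak{o}:\rho_w(y)\in p^k\Z_p\}$. We obtain
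\[b_{w,p}=c_p\Big(1+\int_{|x|>1}\eta_p(x)|x|^3\int_{\mathfrak{o}}\psi_p(x\rho_w(y))\,dy\,dx\Big)=c_p\Big(1+\sum_{k\geq1}\eta_p(p^{-k})p^{3k}(\mu_k-\mu_{k-1})\Big).\]
The ternary form $\tr(y^\#)$ has determinant $D_E/4$. So the quadric $\rho_w=0$ is smooth modulo $p$ and has $p^2+(\frac{dD_E}{p})p$ points there. By Hensel's lemma $\mu_k=1+(\frac{dD_E}{p})p^{-1}$ for all $k\geq1$, while $\mu_0=1$. Only the term $k=1$ survives, and it gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fin}]
Take $d=-1$ in Lemma \ref{lem:unram}. Then Lemma \ref{lem:ram} shows that $c_p\in\Qc$, and absolute convergence shows that $\sum|c_p-1|<\infty$. Let $c$ be the product of the nonzero $c_p$, over good $p$.

Now let $w>0$ be rational, and put $d=q(w)/4$. By Lemma \ref{lem:orbits}(1), the elements of $\mathrm{Res}_{E/\Q}\SL_2$ that carry $\rho_w$ to $\tr(y^\#)+d$ form a torsor under a connected group. By Lang's theorem and Hensel's lemma, this torsor has a $\Z_p$-point for almost all $p$. Conjugating the variable of integration by that point, we find that
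\[b_{w,p}=c_p(1+\chi(p)p^{1-\ell})\]
for almost all $p$, where $\chi$ is $\omega$ times the quadratic character of $\Q(\sqrt{q(w)D_E})$. Lemma \ref{lem:ram} handles the remaining primes, so
\[b_w(\Phi)\in\Qc\cdot c\cdot\frac{L(\ell-1,\chi)}{L(2\ell-2,\omega^2)}.\]
The quadratic field is imaginary by Lemma \ref{lem:orbits}(2). Hence $\chi(-1)=(-1)^{\ell-1}$, and the classical formula in terms of Gauss sums and Bernoulli numbers gives $L(\ell-1,\chi)\in\pi^{\ell-1}\Qc$. We may take $C_{E,\omega}=c\,\pi^{\ell-1}/L(2\ell-2,\omega^2)$.
\end{proof}

\section{The expansion principle}\label{sec:principle}
We now prove Theorem \ref{thm:principle}. The archimedean type of $\varphi$ plays no role. For $p\in T$, let $U_p$ be the group $\cP_p$ or $\overline{\cP}_p$ that fixes $\varphi$. Put $U_T=\prod_{p\in T}U_p$ and $\Q_T=\prod_{p\in T}\Q_p$.

\subsection{Coefficients along the center}
For $\xi\in\Q$ put $\varphi_\xi(g)=\int_{\Q\backslash\A}\varphi(x_{13}(z)g)\psi(-\xi z)\,dz$.

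\begin{lemma}\label{lem:center}
Let $\varphi$ be as in Theorem \ref{thm:principle}. If $\xi\in p\Z_p$ for all $p\in T$, then $\varphi_\xi$ vanishes on $G(\A^T)$.
\end{lemma}
\begin{proof}
We may assume $\xi\neq0$. The function $\varphi_Z$ is left invariant under $P(\Q)$, which is dense in $P(\Q_T)$. So it vanishes on $G(\A^T)P(\Q_T)U_T$. Expand $\varphi_\xi=\sum_{\beta\in\Q}\varphi_{\xi,\beta}$ along $x_{23}$, where $\varphi_{\xi,\beta}$ transforms by $\psi(\beta y)$ under $x_{23}(y)$. The element $x_{21}(t)$ conjugates $x_{13}(z)x_{23}(y)$ to $x_{13}(z)x_{23}(y+tz)$. Hence, for $\beta\neq0$,
\[\varphi_{\xi,\beta}(g)=\varphi_{0,\beta}(x_{21}(\xi/\beta)g).\]
The right side is a Fourier coefficient of $\varphi_Z$. As $U_p$ contains $x_{21}(p\Z_p)$, it vanishes on $G(\A^T)$ if $\beta/\xi\notin\Z_p$ for all $p\in T$. Let $\tau_p$ denote right translation by $x_{23}(\xi^{-1})\in G(\Q_p)$. On $G(\A^T)$ we get
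\begin{equation}\label{eqn:tau}
\prod_{p\in T}(1-\tau_p)\,\varphi_\xi=\sum_\beta\prod_{p\in T}\big(1-\psi_p(\beta/\xi)\big)\,\varphi_{\xi,\beta}=0.
\end{equation}

Let $P^1=\SL_2\ltimes N$ be the kernel of $\nu$ on $P$. It centralizes $Z$, so $\varphi_\xi$ is left $P^1(\Q)$-invariant. By density, \eqref{eqn:tau} holds on $G(\A^T)P^1(\Q_T)$. We restrict all functions to this group, on which $P^1(\Q_T)$ acts by right translation.

Fix $p\in T$ and put $F=\prod_{p'\neq p}(1-\tau_{p'})\varphi_\xi$. Then $F$ is fixed by $x_{23}(\xi^{-1})\in G(\Q_p)$. It is also fixed by the Weyl element of $\SL_2(\Z_p)\subseteq M(\Z_p)\subseteq U_p$, which exchanges $E_{23}$ and $E_{12}$ up to sign. So $F$ is fixed by $x_{12}(\xi^{-1})$, and hence by the commutator $x_{13}(\xi^{-2})$. But this last element multiplies $F$ by $\psi_p(\xi^{-1})\neq1$. Thus $F=0$. Removing the primes of $T$ one at a time in this way gives the lemma.
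\end{proof}

\subsection{Iwahori-fixed vectors}
\begin{proof}[Proof of Theorem \ref{thm:principle}]
For a compact group $B$ let $e_B$ be the average of the right translations by $B$. Put $e_p=e_{x_{13}(p^{-1}\Z_p)}$. On $G(\A^T)$, the function $(\prod_{p\in T}e_p)\varphi$ is the sum of the $\varphi_\xi$ in Lemma \ref{lem:center}, so it vanishes there. It then vanishes identically, since $G(\Q)$ is dense in $G(\Q_T)$. It remains to see that $e_p$ is injective on $U_p$-fixed vectors.

Consider the $\SL_2(\Q_p)$ generated by $x_{13}$ and $x_{31}$. The group $U_p$ contains one of its two standard Iwahori subgroups $I=I^+I^0I^-$, where $I^+$ is $x_{13}(\Z_p)$ or $x_{13}(p\Z_p)$. Let $a=\lambda(p)$, and let $F$ be $I$-fixed with $e_pF=0$. Then $aF$ is fixed by $I^0I^-$, and $a^{-1}I^+a$ contains $x_{13}(p^{-1}\Z_p)$. So
\[e_Iae_IF=e_{I^+}aF=a\,e_{a^{-1}I^+a}F=0.\]
Every double coset is invertible in the Iwahori--Hecke algebra over $\C$ \cite{IM}. Hence $F=0$.
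\end{proof}

\section{The Poincar\'e series}\label{sec:Poincare}
This section proves Theorem \ref{thm:span}. Let $U=U^p\cP_p$, and suppose that $\varphi\in S_\ell(U)$ is orthogonal to $S_\ell(U)\cap R_p(U)$ for the Petersson product. We must show that $\varphi=0$.

Put $\iota=x_{13}(1)x_{31}(-1)x_{13}(1)\in G(\Z_p)$. Then $\iota E_{31}=-E_{13}$ and $\iota\cP_p\iota^{-1}=\overline{\cP}_p$. By Theorem \ref{thm:principle}, applied to the right translate of $\varphi$ by $\iota$, it is enough to prove that
\begin{equation}\label{eqn:goal}
a_w(g)=0\qquad\text{for all rational }w>0\text{ and all }g\in G(\A_f^p)\,\iota.
\end{equation}

Fix such a $g$, and set $U'=gUg^{-1}$, $\Gamma=G(\Q)\cap U'$ and $\Gamma_N=\Gamma\cap N(\Q)$. By strong approximation, $F\mapsto F(g\,\cdot)$ identifies right $U$-invariant functions on $G(\Q)\backslash G(\A)$ with functions on $\Gamma\backslash G(\R)$. The coefficient $a_w(g)$ vanishes unless $w(\Gamma_N)\subseteq\Z$. So we fix $w>0$ with $w(\Gamma_N)=\Z$, and prove that $a_{kw}(g)=0$ for all integers $k\neq0$. Let $E$ and $X_z$ be attached to $w$ by Lemma \ref{lem:X}.

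\subsection{Isolating one orbit}
\begin{lemma}\label{lem:orbit}
If $z\in\Q$ and $|z|_p$ is large enough, there is an $F_z\in R_p(U)$ with
\[F_z(gh)=\sum_{\gamma\in\Gamma_N\backslash\Gamma}\ \sum_{j\in\Z}A(h^{-1}\gamma^{-1}X_{z+j})\qquad(h\in G(\R)).\]
\end{lemma}
\begin{proof}
Consider the compact set $\Omega=Ug^{-1}X_z\subseteq\g(E)\otimes\A_f$. The $p$-components of its elements are $u\iota^{-1}X-z\,uE_{31}$ with $u\in\cP_p$. Here $\kappa(u\iota^{-1}X)$ is bounded, and $\kappa(uE_{31})$ is a unit because $u$ reduces into $P$. So $\kappa$ is nonzero on these components once $|z|_p$ is large.

Let $L$ be a $U$-stable open compact subgroup of $\g(E)\otimes\A_f$, and let $\Phi_n$ be the characteristic function of $\Omega+n!L$. These functions are $U$-invariant, are $p$-regular for large $n$, and decrease to the characteristic function of $\Omega$. By dominated convergence, $\cE_{\Phi_n}$ converges pointwise on $G(\A)$ to a function $F_z$. The space $R_p(U)$ is finite-dimensional, so Theorem \ref{thm:Eis} gives $F_z\in R_p(U)$.

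The value $F_z(gh)$ is the sum of $A(h^{-1}Y)$ over the rational points $Y$ of $U'X_z$. Let $Y=uX_z$ be such a point. The elements of $G$ that carry $X_z$ to $Y$ form a torsor under the unipotent group $N_w$, so there is a rational one, $\gamma$. Then $u^{-1}\gamma$ lies in $N_w(\A_f)=(N_w(\A_f)\cap U')N_w(\Q)$, so we may choose $\gamma\in\Gamma$. The sum is therefore over $\Gamma X_z$, and Lemma \ref{lem:X} puts it in the stated form.
\end{proof}

\subsection{Poisson summation}
For $t\in\R$ and $h\in G(\R)$, put
\[\widehat{A}_t(h)=\int_\R A(h^{-1}X_z)e(-tz)\,dz.\]

\begin{lemma}\label{lem:line}
There is a constant $C\neq0$ such that $\widehat{A}_t=Ct^\ell\,\cW_{tw}$ for all $t\neq0$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:A} and \ref{lem:X}, the function $\widehat{A}_1$ is quaternionic, of moderate growth, and $(N(\R),\psi_w)$-equivariant. So $\widehat{A}_1=C\cW_w$ for some $C$. From $\lambda(t)^{-1}X_z=t^{-1}X_{z/t}$ we get $\widehat{A}_1(\lambda(t)h)=t^{\ell+2}\widehat{A}_t(h)$. Since $\lambda(t)\in M(\R)^0$ for all $t\neq0$, equation \eqref{eqn:Wm} gives the formula. Finally $C\neq0$, because $z\mapsto A(X_z)$ is a nonzero integrable continuous function.
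\end{proof}

We also need the following estimate, proved in subsection \ref{subsec:tech}.

\begin{lemma}\label{lem:L1}
For $w>0$, the function $\|\cW_w\|$ is integrable on $N(\R)\backslash G(\R)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:span}]
Let $z,z'$ be as in Lemma \ref{lem:orbit}. Apply Poisson summation to the sum over $j$, which is permitted since $\widehat{A}_t(h)$ decays exponentially in $t$. The terms of frequency zero cancel in the difference, leaving
\begin{equation}\label{eqn:Poincare}
(F_z-F_{z'})(gh)=C\sum_{\gamma\in\Gamma_N\backslash\Gamma}\ \sum_{k\neq0}\big(e(kz)-e(kz')\big)k^\ell\,\cW_{kw}(\gamma h).
\end{equation}
By \eqref{eqn:Wm} we have $k^\ell\cW_{kw}(h)=k^{-\ell-2}\cW_w(\lambda(k)h)$. Its $L^1$-norm on $N(\R)\backslash G(\R)$ is thus $|k|^{4-\ell}$ times that of $\cW_w$. Because $\ell\geq6$, the double sum \eqref{eqn:Poincare} converges absolutely in $L^1(\Gamma\backslash G(\R))$. By Lemma \ref{lem:cusp}, $F_z-F_{z'}$ is a cusp form. It lies in $R_p(U)$, so it is orthogonal to $\varphi$.

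As $\varphi$ is bounded, we may unfold the Petersson product. The result is
\[\sum_{k\neq0}\big(e(kz)-e(kz')\big)\beta_k=0,\qquad\beta_k=k^\ell\int_{N(\R)\backslash G(\R)}\overline{a_{kw}(g)}\,\|\cW_{kw}(h)\|^2\,dh,\]
where the integrals converge and $\beta_k=O(|k|^{4-\ell})$. The rational numbers with $|z|_p$ large are dense in $\R$. So the continuous function $\sum_{k\neq0}\beta_ke(kz)$ is constant, and every $\beta_k$ is zero. Hence $a_{kw}(g)=0$, which proves \eqref{eqn:goal}.
\end{proof}

\subsection{An estimate}\label{subsec:tech}
\begin{proof}[Proof of Lemma \ref{lem:L1}]
By \eqref{eqn:Wm} we may assume that $\rho_w(\tau)=\tau(\tau-1)$. We must integrate $\|\cW_w(m)\|\nu(m)^{-3}$ over $M(\R)^0$. Write $m=\lambda(t)m_1$ with $t>0$ and $m_1\in\SL_2(\R)$, and let $\tau=x+iy$ be the point $m_1\cdot i$ of $\cH$. Then $|\alpha|=2\pi t|\tau(\tau-1)|y^{-3/2}$. For $|j|\leq\ell$ the integral $\int_0^\infty t^{2\ell-4}K_j(t)\,dt/t$ converges, since $2\ell-4>\ell$. So we are left with
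\[\int_{\cH}\left(\frac{y^{3/2}}{|\tau(\tau-1)|}\right)^{2\ell-4}\frac{dx\,dy}{y^2}.\]
The integrand is invariant under the rotation $\tau\mapsto1/(1-\tau)$ of order three, which has $\{|\tau|\geq1,\ |\tau-1|\geq1\}$ as a fundamental domain. On that set $|\tau-1|\geq|\tau|/2$ and $y\leq|\tau|$. The integral is therefore bounded by a multiple of $\int_{|\tau|\geq1}|\tau|^{-\ell}\,dx\,dy$, which is finite.
\end{proof}

\section{Arithmeticity of modular forms on $G_2$}
It remains to combine Theorems \ref{thm:span} and \ref{thm:principle}. We write $a_w(\varphi,g)$ for the Fourier coefficients of $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every cusp form has a level $U=U^TG(\Z_{p_1})G(\Z_{p_2})$, where $T=\{p_1,p_2\}$ is a pair of distinct primes and $U^T\subseteq G(\A_f^T)$. Fix such a $U$. Let $\varphi\in S_\ell(U)$ and $\sigma\in\Aut(\C/\Qc)$. We claim that there is a $\varphi^\sigma\in S_\ell(U)$ with
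\begin{equation}\label{eqn:sigma}
a_w(\varphi^\sigma,g)=\sigma(a_w(\varphi,g))
\end{equation}
for all $w\geq0$ and all $g\in G(\A_f)$.

Let $U_i$ be obtained from $U$ by replacing $G(\Z_{p_i})$ with $\cP_{p_i}$. By Theorem \ref{thm:span} we can write $\varphi=\sum_js_jF_j$, where $s_j\in\C$ and the $F_j\in\cM_\ell(U_i)$ are cyclotomic away from $p_i$. Put $\varphi_i=\sum_j\sigma(s_j)F_j$. This form has level $U_i$, its constant term along $N$ vanishes on $G(\A^{p_i})$, and it satisfies \eqref{eqn:sigma} for $g\in G(\A_f^{p_i})$. So $(\varphi_1-\varphi_2)_Z$ vanishes on $G(\A^T)$, and Theorem \ref{thm:principle} gives $\varphi_1=\varphi_2$. Call this form $\varphi^\sigma$. It is invariant under $U_1$ and $U_2$, and hence under $U$.

Take $p=p_1$, and let $M(\Q)^+=M(\Q)\cap M(\R)^0$. By the Iwasawa decomposition,
\[G(\A_f)=N(\A_f)\,M(\Q)^+\,G(\A_f^p)\,G(\Z_p).\]
For a form of level $U$ and a product $nmgk$ of this shape, \eqref{eqn:Wm} gives
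\[a_w(nmgk)=\psi_w(n)\nu(m)^{-\ell-1}a_{w\circ m}(g).\]
The factor $\psi_w(n)\nu(m)^{-\ell-1}$ lies in $\Qc$. So \eqref{eqn:sigma} holds on all of $G(\A_f)$. The same decomposition shows that the constant term of $\varphi^\sigma$ along $N$ vanishes everywhere. By \eqref{eqn:sigma} its degenerate coefficients vanish too, so $\varphi^\sigma$ is cuspidal by Lemma \ref{lem:cusp}. This proves the claim.

A cusp form is determined by its Fourier coefficients, by Theorem \ref{thm:principle}. So finitely many of the functionals $\varphi\mapsto a_w(\varphi,g)$ form a basis of the dual of $S_\ell(U)$. Let $\phi_1,\dots,\phi_d$ be the dual basis of $S_\ell(U)$. The chosen functionals take the same values, $0$ or $1$, on $\phi_j^\sigma$ as on $\phi_j$. Hence $\phi_j^\sigma=\phi_j$ for all $\sigma$. The fixed field of $\Aut(\C/\Qc)$ is $\Qc$, so $\phi_j\in S_\ell(G;\Qc)$.

The $\phi_j$ are a $\C$-basis of $S_\ell(U)$. They are also a $\Qc$-basis of $S_\ell(U)\cap S_\ell(G;\Qc)$, because the coordinates of a form in this basis are among its Fourier coefficients. Taking the union over $U$ proves the theorem.
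\end{proof}

\begin{thebibliography}{GGS02}

\bibitem[BJ79]{BJ} A. Borel and H. Jacquet, \emph{Automorphic forms and automorphic representations}, Proc. Sympos. Pure Math. \textbf{33}, part 1 (1979), 189--207.

\bibitem[Bor76]{Bor} A. Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. \textbf{35} (1976), 233--259.

\bibitem[BZ76]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no. 3, 1--68.

\bibitem[CS80]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem[Gar92]{Gar} P. B. Garrett, \emph{On the arithmetic of Siegel--Hilbert cuspforms: Petersson inner products and Fourier coefficients}, Invent. Math. \textbf{107} (1992), 453--481.

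\bibitem[GGS02]{GGS} W. T. Gan, B. Gross and G. Savin, \emph{Fourier coefficients of modular forms on $G_2$}, Duke Math. J. \textbf{115} (2002), 105--169.

\bibitem[GS15]{GS} N. Gurevich and A. Segal, \emph{The Rankin--Selberg integral with a non-unique model for the standard $L$-function of $G_2$}, J. Inst. Math. Jussieu \textbf{14} (2015), 149--184.

\bibitem[GW96]{GW} B. H. Gross and N. R. Wallach, \emph{On quaternionic discrete series representations, and their continuations}, J. Reine Angew. Math. \textbf{481} (1996), 73--123.

\bibitem[HPS96]{HPS} J.-S. Huang, P. Pand\v{z}i\'c and G. Savin, \emph{New dual pair correspondences}, Duke Math. J. \textbf{82} (1996), 447--471.

\bibitem[Ike94]{Ike} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. \textbf{34} (1994), 615--636.

\bibitem[IM65]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

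\bibitem[Jia98]{Jia} D. Jiang, \emph{$G_2$-periods and residual representations}, J. Reine Angew. Math. \textbf{497} (1998), 17--46.

\bibitem[Kar79]{Kar} M. L. Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. \textbf{101} (1979), 1303--1325.

\bibitem[KS26]{KS} H. H. Kim and Y. Shan, \emph{Rationality of quaternionic Eisenstein series on $\mathrm{U}(2,n)$}, arXiv:2601.21223.

\bibitem[Mui97]{Mui} G. Mui\'c, \emph{The unitary dual of $p$-adic $G_2$}, Duke Math. J. \textbf{90} (1997), 465--493.

\bibitem[MW95]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, Cambridge University Press, 1995.

\bibitem[Pol18]{PolE8} A. Pollack, \emph{The minimal modular form on quaternionic $E_8$}, arXiv:1810.04595.

\bibitem[Pol20]{PolFE} A. Pollack, \emph{The Fourier expansion of modular forms on quaternionic exceptional groups}, Duke Math. J. \textbf{169} (2020), 1209--1280; arXiv:1804.06975.

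\bibitem[Pol21]{PolG2} A. Pollack, \emph{Modular forms on $G_2$ and their standard $L$-function}, Relative trace formulas, Simons Symposia, Springer, 2021.

\bibitem[Pol22]{PolETF} A. Pollack, \emph{Exceptional theta functions and arithmeticity of modular forms on $G_2$}, arXiv:2211.05280.

\bibitem[Pol23]{PolSW} A. Pollack, \emph{Exceptional Siegel--Weil theorems for compact $\Spin_8$}, preprint.

\bibitem[Pol24]{PolAC} A. Pollack, \emph{Automatic convergence and arithmeticity of modular forms on exceptional groups}, arXiv:2408.09519.

\bibitem[Seg17]{Seg} A. Segal, \emph{A family of new-way integrals for the standard $L$-function of cuspidal representations of the exceptional group of type $G_2$}, Int. Math. Res. Not. (2017), no. 7, 2014--2099.

\bibitem[Shi83]{Shi} G. Shimura, \emph{On Eisenstein series}, Duke Math. J. \textbf{50} (1983), 417--476.

\bibitem[Wal03]{Wal} N. R. Wallach, \emph{Generalized Whittaker vectors for holomorphic and quaternionic representations}, Comment. Math. Helv. \textbf{78} (2003), 266--307.

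\end{thebibliography}
\end{document}
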